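\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{latexsym}
\usepackage{enumerate}
\usepackage{fullpage}

\newcommand{\NN}{{\mathbb N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\def\pre{\noindent{\bf Proof. }}
\def\fin{\hfill $\Box$\medskip}

\begin{document}

\title{On unavoidable infinite prime graphs, posets and tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pouzet and Zaguia found the unavoidable infinite prime graphs among
the graphs with no infinite clique. We remove the hypothesis on
cliques: every infinite prime graph embeds one of fourteen graphs or
a prime graph coded by an infinite $0$-$1$ word. Up to equimorphy,
the countable minimal prime graphs are these fourteen graphs and the
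graphs coded by periodic words. Some infinite prime graphs embed none
of them. We prove the corresponding results for every structure made
of finitely many irreflexive binary relations, in particular for
posets and tournaments. In an uncountable cardinality $\kappa$, the
fourteen graphs suffice if and only if $\kappa$ is weakly compact.

\medskip \noindent {\bf Keywords:} Prime graph, Prime poset, Prime
tournament, Binary structure, Periodic word, Ramsey Theorem.
\newline {\bf AMS subject classification (2020). 05C63, 05C55, 06A06, 03E02}
\end{abstract}

\section{Presentation of the results}\label{sec:one}

This paper deals with the induced subgraphs which an infinite prime
graph cannot avoid. We use the terminology of Pouzet and Zaguia
\cite{pz}. Graphs are simple, $x\sim y$ means that $x$ and $y$ are
adjacent, and $\overline G$ is the complement of $G$. We say that $G$
\emph{embeds} $H$ if some induced subgraph of $G$ is a copy of $H$.
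Two graphs are \emph{equimorphic} if each embeds the other. A set $A$
of vertices is \emph{autonomous} if no vertex outside $A$ has both a
neighbor and a non-neighbor in $A$. A graph with at least four
vertices is \emph{prime} if its only autonomous set with more than
one element is the whole vertex set. A prime graph is \emph{minimal
prime} if it is equimorphic to all its prime induced subgraphs of the
same cardinality. ``Countable'' will mean countably infinite.

The main theorem of \cite{pz} gives four graphs, one of which occurs
in each infinite prime graph \emph{with no infinite clique}. For
arbitrary graphs, the following questions were raised there. Does
each infinite prime graph embed a countable minimal prime graph? Are
the countable minimal prime graphs finite in number, and are they
just the sixteen examples given in \cite{pz}?

The finite counterpart of the problem has since been solved.
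Chudnovsky, Kim, Oum and Seymour \cite{ckos} determined the
unavoidable induced subgraphs of large finite prime graphs (see Kim
\cite{kim} for tournaments). Their list contains graphs they call
\emph{chains}, which are analogues of the pin sequences of Brignall,
Huczynska and Vatter \cite{bhv}. Malliaris and Terry \cite{mt} gave a
version for infinite graphs. One of its outcomes, however, is only
the presence of arbitrarily long finite chains, so it does not always
produce an infinite prime subgraph. Oudrar, Pouzet and Zaguia
\cite{opz} used these results to describe the minimal prime
hereditary classes of finite graphs. Here we solve the infinite
problem.

Two families of graphs are needed. The first comes from \cite{pz},
whose notation we keep. Let $\kappa$ be an infinite cardinal and let
$X:=\{x_i:i<\kappa\}$ and $Y:=\{y_i:i<\kappa\}$ be disjoint. In each
of the following graphs, $Y$ is independent.
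\[
\begin{array}{c|c|c|l}
\text{graph} & X & x_i\sim y_j \text{ iff} & \text{other vertices}\\ \hline
G_0(\kappa) & \text{independent} & i\neq j & \text{none}\\
G_1(\kappa) & \text{independent} & i\leq j & \text{none}\\
G_3(\kappa) & \text{independent} & i=j & \text{one, with neighborhood } Y\\
G_4(\kappa) & \text{clique} & i=j & \text{none}\\
K(\kappa) & \text{clique} & i\leq j & \text{none}\\
K(\kappa^*) & \text{clique} & i\geq j & \text{none}
\end{array}
\]
Let $C\in\{\kappa,\kappa^*\}$. Adding to $K(C)$ a vertex with
neighborhood $Y$ gives $G_c(C)$. Adding to $K(C)$ two vertices $a$
and $b$, with neighborhoods $X\cup\{b\}$ and $\{a\}$, gives
$G_{ab}(C)$. Let $\mathcal M(\kappa)$ consist of the fourteen graphs
\[
G_i(\kappa),\ \overline{G_i(\kappa)}\quad (i\in\{0,1,3,4\}),\qquad
G_c(C),\ G_{ab}(C),\ \overline{G_{ab}(C)}\quad (C\in\{\kappa,\kappa^*\}).
\]
They are minimal prime \cite[Section 5.2]{pz}.

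For the second family, let $w:=(w_n)_{n\in\NN}$ be a $0$-$1$ word. We
define a \emph{forward} graph $F(w)$ and a \emph{backward} graph
$B(w)$ on $\NN$. For $m<n$,
\begin{align*}
m\sim n \text{ in } F(w) &\iff (w_n=1 \text{ and } n=m+1) \text{ or } (w_n=0 \text{ and } n>m+1),\\
m\sim n \text{ in } B(w) &\iff (w_m=1 \text{ and } n=m+1) \text{ or } (w_m=0 \text{ and } n>m+1).
\end{align*}
These are the chains of \cite{ckos}, continued indefinitely in one
direction or the other. They are studied in \cite{opz}, where the
construction is attributed to Sobrani. We call \emph{word graphs} the
graphs $B(w)$, for arbitrary $w$, and the graphs $F(w)$, for $w$ not
eventually constant. All of them are prime. For example,
$B(111\ldots)$ is the one-way infinite path, called $G_2$ in
\cite{pz}.

\begin{theorem}\label{main}
Every infinite prime graph embeds a member of $\mathcal M(\omega)$ or
a word graph.
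\end{theorem}

The \emph{shifts} of a word $w$ are the words $(w_{n+d})_{n\in\NN}$,
$d\geq 0$. The word is \emph{periodic} if it equals its shift by some
$d\geq 1$, and \emph{eventually periodic} if it has a periodic shift.

\begin{theorem}\label{minimalgraphs}
\begin{enumerate}[(a)]
\item A countable graph is minimal prime if and only if it is prime
and equimorphic to a member of $\mathcal M(\omega)$ or to a word
graph whose word is periodic.
\item Two distinct members of this list are equimorphic if and only
if they are word graphs, both forward or both backward, whose words
are shifts of each other.
\item A word graph whose word is not eventually periodic embeds no
infinite minimal prime graph.
\item If every infinite prime graph embeds a member of a set
$\mathcal F$ of infinite prime graphs, then
$|\mathcal F|\geq 2^{\aleph_0}$.
\end{enumerate}
\end{theorem}

Thus the three questions above have negative answers. Another
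question from the last section of \cite{pz} has a positive answer.

\begin{corollary}\label{noK}
An infinite prime graph which embeds neither $K(\omega)$ nor
$K(\omega^*)$ embeds one of $G_0(\omega)$, $G_1(\omega)$, $G_2$,
$G_3(\omega)$, $G_4(\omega)$ or one of their complements.
\end{corollary}

\pre The six other members of $\mathcal M(\omega)$ embed $K(\omega)$
or $K(\omega^*)$. If $w$ is eventually constant, then $B(w)$ embeds
$G_2$ or $\overline{G_2}$. If it is not, take an increasing sequence
of pairwise non-consecutive positions along which the letters of $w$
alternate. With a suitable first letter, it induces $K(\omega)$ in
$B(w)$, respectively $K(\omega^*)$ in $F(w)$. \fin

Of these ten graphs, only $G_0(\omega)$, $G_1(\omega)$, $G_2$ and
$G_3(\omega)$ have no infinite clique. So Corollary \ref{noK} already
contains the main theorem of \cite{pz}.

Our proofs apply well beyond graphs. Let $\Sigma$ be a finite set of
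\emph{colors} with an involution $a\mapsto a^*$. A \emph{structure}
is a pair $R:=(V,c)$, where $c$ gives a color to each ordered pair of
distinct vertices and $c(y,x)=c(x,y)^*$. We say that $x$ \emph{sees}
$y$ in the color $c(x,y)$. Any finite family of irreflexive binary
relations can be presented in this way. Graphs have two colors, both
fixed by the involution, and tournaments have two colors exchanged by
it. Posets use the colors $<$, $>$ and ``incomparable''. A vertex
$v\notin A$ \emph{separates} the set $A$ if $c(v,\cdot)$ is not
constant on $A$, and $A$ is \emph{autonomous} if no vertex separates
it. The other definitions carry over unchanged.

In Section \ref{sec:tools} we define \emph{word structures}, which
generalize word graphs, and \emph{basic structures}. A countable
basic structure consists of two sequences of vertices, colored in a
uniform way, and at most two other vertices. For a given $\Sigma$
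there are finitely many of them.

\begin{theorem}\label{general}
Every infinite prime structure embeds a countable basic structure or
a word structure.
\end{theorem}

\begin{theorem}\label{minimalgeneral}
\begin{enumerate}[(a)]
\item A countable structure is minimal prime if and only if it is
prime and equimorphic to a basic structure or to a word structure
whose word is periodic.
\item No basic structure is equimorphic to a word structure. Two word
structures with periodic words are equimorphic if and only if they
are both forward or both backward and their words are shifts of each
other.
\item A word structure whose word is not eventually periodic embeds
no infinite minimal prime structure.
\end{enumerate}
\end{theorem}

Equimorphy between basic structures is described in Lemma
\ref{signature}. There are exactly fourteen countable basic
tournaments up to equimorphy (Lemma \ref{fourteen}), so these
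theorems classify the countable minimal prime tournaments. Some of
those appear in \cite{bp}.

For posets the result takes the following form. Let
$\mathcal P(\kappa)$ be the set of transitive orientations of members
of $\mathcal M(\kappa)$. Up to isomorphism it consists of nineteen
minimal prime posets, none of which embeds another
\cite[Section 5.3]{pz}. Each word graph has exactly two transitive
orientations, which we call \emph{word posets}.

\begin{theorem}\label{posets}
Every infinite prime poset embeds a member of $\mathcal P(\omega)$ or
a word poset. A countable poset is minimal prime if and only if it is
prime and equimorphic to a member of $\mathcal P(\omega)$ or to a
word poset whose word is periodic. Such a word poset is equimorphic
to its dual if and only if the letter $1$ occurs an odd number of
times in a shortest period.
\end{theorem}

It follows from these theorems that the questions of \cite{pz} on
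posets and tournaments also have negative answers. In both classes
there are infinitely many pairwise non-equimorphic countable minimal
prime members, and there are infinite prime members embedding none of
them. Word posets have dimension two by \cite{dm}, since the
complement of a word graph is a word graph. So the same holds for
posets of dimension two.

The \emph{age} of a structure is the class of finite structures it
embeds, up to isomorphism. An age is \emph{minimal prime} if it has
infinitely many prime members while its proper hereditary subclasses
have finitely many. Oudrar asked whether a minimal prime structure
has a minimal prime age (see \cite[Problem 1]{pz2}). We obtain the
countable case.

\begin{corollary}\label{ages}
The age of a countable minimal prime structure is minimal prime.
\end{corollary}

By a theorem of Ille \cite{ille,ille2}, each finite subset of a prime
structure is contained in a finite prime induced substructure. An
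increasing union of prime structures is prime, so each infinite prime
structure embeds a countable one. Theorem \ref{general} is therefore
a consequence of the next two statements. (A forward structure which
is not a word structure embeds a backward one; see Section
\ref{sub:words}.)

\begin{theorem}\label{forward}
Let $R$ be a countable prime structure. If each pair of vertices is
separated by finitely many vertices only, then $R$ embeds a forward
structure.
\end{theorem}

\begin{theorem}\label{backward}
Let $R$ be a countable prime structure. If some pair of vertices is
separated by infinitely many vertices, then $R$ embeds a basic
structure or a backward structure.
\end{theorem}

These are proved in Sections \ref{sec:forward} and
\ref{sec:backward}. The first combines the shortest path argument of
\cite[Proposition 2.1]{ckos} with K\"onig's lemma. In the second, the
levels of the search may be infinite and K\"onig's lemma does not
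apply. We replace it by a continuity property of limits of sequences
of vertices (Proposition \ref{key}).

The same property settles a part of the uncountable case. Recall that
an uncountable cardinal $\kappa$ is \emph{weakly compact} if every
graph of size $\kappa$ has a clique or an independent set of size
$\kappa$.

\begin{theorem}\label{uncountable}
Let $\kappa$ be an uncountable cardinal. Every prime graph of size
$\kappa$ embeds a member of $\mathcal M(\kappa)$ if and only if
$\kappa$ is weakly compact. In that case there are, up to equimorphy,
exactly fourteen minimal prime graphs, nineteen minimal prime posets
and fourteen minimal prime tournaments of size $\kappa$.
\end{theorem}

Section \ref{sec:minimal} derives the remaining results, and Section
\ref{sec:questions} lists two problems which we leave open.

\section{Word structures, basic structures and limits}\label{sec:tools}

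We identify a set of vertices with the structure it induces. We shall
constantly use the fact that a vertex which separates two elements of
an autonomous set belongs to that set.

\subsection{Word structures}\label{sub:words}

A \emph{word} is now a sequence $w$ of letters $w_n:=(a_n,b_n)$,
$n\in\NN$, where $a_n$ and $b_n$ are distinct colors. The
\emph{forward structure} $F(w)$ and the \emph{backward structure}
$B(w)$ have vertex set $\NN$. For $m<n$ we set
\[
\text{in } F(w):\ c(n,m):=\begin{cases} b_n & \text{if } n=m+1,\\ a_n & \text{otherwise;}\end{cases}
\qquad
\text{in } B(w):\ c(m,n):=\begin{cases} b_m & \text{if } n=m+1,\\ a_m & \text{otherwise.}\end{cases}
\]
For graphs, with the color $1$ on edges, we recover the earlier
definition by identifying $w_n$ with $b_n$. A \emph{tail}
$[k,\infty)$ is a structure with the same direction, coded by a shift
of $w$.

If $a_n=a$ for all $n\geq k$, then the tail $[k,\infty)$ of $F(w)$ is
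a backward structure, in which the vertex $m$ carries the letter
$(a^*,b_{m+1}^*)$. Accordingly, the \emph{word structures} are all
the $B(w)$, and those $F(w)$ for which $(a_n)$ is not eventually
constant. For graphs, the autonomous sets of $F(w)$ and $B(w)$ were
described in \cite{opz}.

\begin{lemma}\label{words}
\begin{enumerate}[(a)]
\item Word structures are prime.
\item The infinite prime subsets of $B(w)$ are its tails. Those of a
forward word structure are the sets $\{j\}\cup[k,\infty)$ with $j<k$.
A finite prime subset of a word structure is an interval together
with at most one other vertex.
\item Let $f$ be an embedding of a word structure with word $w$ into
a word structure with word $w'$. Then the two structures have the
same direction, the range of $f$ misses a finite number $d$ of
vertices, and $f(n)=n+d$ and $w_n=w'_{n+d}$ for all large $n$.
\end{enumerate}
\end{lemma}

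\pre (a) Let $M$ be autonomous and let $i<j$ be in $M$. In $F(w)$,
the vertex $j+1$ separates $\{i,j\}$, and by induction
$[j,\infty)\subseteq M$. Since $(a_n)$ is not eventually constant,
every vertex separates two elements of this tail. Hence $M=\NN$.

In $B(w)$, the same argument gives $[0,i]\subseteq M$. So $M=\NN$ if
$M$ is infinite. If $M$ is finite, take $j:=\max M$. As neither $j+2$
nor $j+1$ separates $\{i,j\}$, we get $a_i=a_j$ and $a_i=b_j$, which
is impossible.

(b) Let $Z\subseteq\NN$ and $k\notin Z$. In the forward case
$Z\cap[0,k)$ is autonomous in $Z$, and in the backward case
$Z\cap(k,\infty)$ is. So a prime $Z$ has the stated form. Conversely,
each infinite set listed, enumerated in increasing order, is a word
structure with the same direction.

(c) By (b), the range of $f$ is cofinite and is a word structure with
the same direction as the target. So it suffices to show that an
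isomorphism between word structures preserves the direction and fixes
every $n\geq2$. The infinite prime subsets are totally ordered by
inclusion in the backward case and not in the forward case. Hence the
direction is preserved. Let $r(n)$ be the least size of a set which
contains $n$ and whose complement is infinite and prime. By (b),
$r(n)=n+1$ in the backward case and $r(n)=\max(n,1)$ in the forward
case. An isomorphism preserves $r$, hence fixes every $n\geq 2$. The
assertion on letters follows. \fin

\subsection{Basic structures}\label{sub:basic}

Let $\kappa$ be an infinite regular cardinal. Except for Theorem
\ref{uncountable}, only $\kappa=\omega$ is needed. A \emph{ladder} of
length $\kappa$ is a family of distinct vertices $x_i,y_i$
$(i<\kappa)$ for which there are colors
$\alpha,\beta,\gamma,\delta,\eta$ such that
\begin{equation}\label{eq:ladder}
c(x_i,x_j)=\alpha,\quad c(y_i,y_j)=\beta,\quad c(x_i,y_j)=\gamma,\quad
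c(y_i,x_j)=\delta,\quad c(x_i,y_i)=\eta
\end{equation}
for all $i<j$, and such that $\{\gamma,\eta,\delta^*\}$ has exactly
two elements. Its \emph{rows} are $X:=\{x_i:i<\kappa\}$ and
$Y:=\{y_i:i<\kappa\}$, and its \emph{columns} are the sets
$\{x_i,y_i\}$. The \emph{type} of a vertex $v$ on the column $i$ is
the pair $(c(v,x_i),c(v,y_i))$. A type is \emph{constant} if its two
entries are equal.

The ladder is \emph{diagonal} if $\gamma=\delta^*$ and
\emph{triangular} otherwise. If a family satisfies \eqref{eq:ladder}
with $\gamma\neq\delta^*$, then $(x_{2i},y_{2i+1})_{i<\kappa}$ and
$(x_{2i+1},y_{2i})_{i<\kappa}$ are triangular ladders with the same
$\alpha,\beta,\gamma,\delta$, in which $\eta$ is replaced by $\gamma$
and by $\delta^*$ respectively. We call this \emph{re-pairing}.

The ladder is \emph{inward} if $(\gamma,\delta)=(\alpha,\beta)$,
\emph{outward} if $(\gamma,\delta)=(\beta,\alpha)$, and \emph{nested}
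if it is inward or outward. The \emph{inner type} of a nested ladder
is $(\alpha^*,\beta^*)$ if it is inward, and $(\alpha,\beta)$
otherwise.

A \emph{basic structure} consists of a ladder and a disjoint set $K$,
its \emph{kernel}. Each vertex of $K$ has the same type on all
columns, and one of the following holds.
\begin{enumerate}[(A)]
\item The ladder is not nested and $K=\emptyset$.
\item The ladder is nested, $K=\{u\}$, and the type of $u$ is neither
constant nor inner.
\item The ladder is nested, $\alpha\neq\beta$ and $K=\{p,u\}$. The
type of $p$ is inner, the type of $u$ is a constant
$(\lambda,\lambda)$, and $c(u,p)\neq\lambda$.
\end{enumerate}
These notions are invariant under the exchange of the two rows. Two
facts are immediate from \eqref{eq:ladder}.
\begin{itemize}
\item[(N1)] In an inward ladder, each vertex has a constant type on
the later columns and the inner type on the earlier ones. In case
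(C), it sees $p$ as it sees the later columns.
\item[(N2)] In a nested ladder which is not inward, each vertex has
the inner type on the later columns and a constant type on the
earlier ones. In case (C), it sees $p$ as it sees the earlier
columns.
\end{itemize}

\begin{lemma}\label{basicprime}
A basic structure $T$ is prime, or becomes prime after the deletion
of one vertex of its first column. The resulting prime structure
$T^\circ$ is equimorphic to $T$.
\end{lemma}

\pre Exchanging the rows if necessary, we may suppose that
$\eta\neq\gamma$. Let $M$ be autonomous with $|M|\geq2$. For $i<j$,
the vertex $y_j$ separates $\{x_i,x_j\}$ and $x_i$ separates
$\{y_i,y_j\}$. This has three consequences. If $M$ contains two
vertices of the ladder, it meets both rows. If it contains a final
segment of one row, it contains a final segment of each. If it
contains a whole row, it contains the whole ladder, except perhaps
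$y_0$. We show that $M$ contains $K$ and a whole row.

\textbf{Case (A).} The set $M$ meets both rows. Since the ladder is
not outward, all late vertices of some row separate two elements of
$M$. So $M$ contains all late columns. Since the ladder is not
inward, all vertices of some row separate a late column, hence belong
to $M$.

\textbf{Case (B).} If $M$ meets both rows, it contains $u$. So in any
case $M$ contains $u$ and a vertex $z$ of the ladder. By (N1) and
(N2), $z$ and $u$ have different types on the columns after $z$.
Hence $M$ contains a final segment of one row, and so of each. Given
$k$, choose $j>k$ with $x_j\in M$. The type of $x_j$ on the column
$k$ is $(\alpha^*,\delta^*)$. It is constant or inner, hence differs
from the type of $u$, in an entry which does not depend on $k$. So
$M$ contains a whole row.

\textbf{Case (C).} If $M$ meets both rows, it contains $p$, because
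$\alpha\neq\beta$. If it contains $p$ and a vertex of the ladder, it
contains $u$. So either $\{p,u\}\subseteq M$, or $M=\{u,z\}$ with $z$
in the ladder. In the second case $z$ has type $(\lambda,\lambda)$ on
the later columns. By (N2) the ladder is inward, and by (N1)
$c(z,p)=\lambda\neq c(u,p)$. Thus $p$ separates $M$, a contradiction.
Hence $\{p,u\}\subseteq M$. As $p$ and $u$ have different types, $M$
contains a whole row.

So $M\supseteq T\setminus\{y_0\}$. If $T$ is not prime, then
$T\setminus\{y_0\}$ is autonomous. Its autonomous subsets are then
autonomous in $T$, so it is prime. Finally, deleting the first column
of $T$ leaves a copy of $T$. \fin

\subsection{Limits}\label{sub:limits}

In this subsection $\kappa$ is $\omega$ or a weakly compact cardinal.
Then $\kappa$ is regular and has the \emph{Ramsey property}: each
coloring of $[\kappa]^2$ with finitely many colors has a homogeneous
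set of size $\kappa$ (see \cite[Chapter 9]{jech}). Let $R:=(V,c)$ be
a prime structure of size $\kappa$. Sequences and subsequences have
length $\kappa$.

A sequence $(x_i)$ of distinct vertices \emph{converges} to a map
$\tau:V\to\Sigma$ if, for each $v\in V$, we have $c(v,x_i)=\tau(v)$
for all large $i$. Such a map is a \emph{limit}.

\begin{lemma}\label{subsequence}
Every sequence of distinct vertices has a convergent subsequence.
\end{lemma}

\pre Order $\Sigma$ linearly and $V$ in type $\kappa$. Extend the map
$c(\cdot,x_i)$ arbitrarily at $x_i$. By the Ramsey property, these
maps are lexicographically monotone along a subsequence. If all
coordinates before $v$ are eventually constant on this subsequence,
then by regularity they are all constant from some index on. From
there the coordinate $v$ is monotone, hence eventually constant. The
lemma follows by induction on $v$. \fin

A vertex $p$ is a \emph{center} of a limit $\tau$ if $\tau(v)=c(v,p)$
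for all $v\neq p$. A limit has at most one center, since two centers
would form an autonomous set. If $p$ is its center, then $\tau$ is
not constant on $V\setminus\{p\}$, since this set is not autonomous.
We set $\tau\approx\tau'$ if the two limits are equal, or are both
constant, or have the same center. By these remarks, $\approx$ is an
equivalence relation.

In the next proof, the extraction of a uniform pair of sequences is
the technique used in \cite{pz}. Sorting the vertices by their type
on a ladder extends the treatment of half split graphs in
\cite[Proposition 5.1]{ckos}.

\begin{proposition}\label{key}
Suppose that $R$ embeds no basic structure of length $\kappa$. Let
$(x_i)$ and $(y_i)$ converge to $\tau$ and $\tau'$. If $x_i\neq y_i$
and $c(x_i,y_i)\neq\tau'(x_i)$ for all $i$, then $\tau\approx\tau'$.
\end{proposition}

\pre Choosing indices inductively, we may suppose that all the
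vertices $x_i,y_i$ are distinct and that $c(x_i,y_j)=\tau'(x_i)$ for
$i<j$. By the Ramsey property we may also suppose that
\eqref{eq:ladder} holds. The hypothesis gives $\eta\neq\gamma$. After
re-pairing if $\gamma,\eta,\delta^*$ are all distinct, we have a
ladder whose rows converge to $\tau$ and $\tau'$.

Given finitely many vertices, there is a final segment of the ladder
which avoids them, and on whose columns each of them, say $v$, has
type $(\tau(v),\tau'(v))$. Let
\[
I:=\{v\in V:\tau(v)\neq\tau'(v)\}.
\]
We may suppose that $I\neq\emptyset$. Since (A) does not occur in
$R$, the ladder is nested. Since (B) does not occur,
$(\tau(p),\tau'(p))$ is the inner type for every $p\in I$. In
particular $\alpha\neq\beta$. Since (C) does not occur,
\[
c(u,p)=\tau(u)=\tau'(u)\qquad\text{for all } u\notin I \text{ and } p\in I.
\]
So $I$ is autonomous. If $I=V$, both limits are constant. Otherwise
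$I$ has a single element, which is the center of both. \fin

\section{Proof of Theorem \ref{forward}}\label{sec:forward}

Fix distinct vertices $v_0$ and $v_1$. On $V\setminus\{v_0\}$, draw
an arc from $x$ to $y$ if $y$ separates $\{v_0,x\}$. For $n\geq1$,
let $L_n$ be the set of vertices at directed distance $n-1$ from
$v_1$. A vertex outside $\{v_0\}\cup\bigcup_nL_n$ sees all of this
set as it sees $v_0$. So the set is autonomous, hence equal to $V$.

By hypothesis each $L_n$ is finite. K\"onig's lemma gives a directed
path $v_1,v_2,\ldots$ with $v_n\in L_n$. For $n\geq2$ we have
$c(v_n,v_{n-1})\neq c(v_n,v_0)$. For $1\leq m\leq n-2$ there is no
arc from $v_m$ to $v_n$, so $c(v_n,v_m)=c(v_n,v_0)$. Thus
$v_0,v_1,v_2,\ldots$ induce a forward structure. \fin

\section{Proof of Theorem \ref{backward}}\label{sec:backward}

Suppose that $R$ embeds no basic structure. Lemma \ref{subsequence},
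applied to vertices which separate the given pair, yields a
non-constant limit $\tau$. Set $W:=V\setminus\{p\}$ if $\tau$ has a
center $p$, and $W:=V$ otherwise. Then $\tau$ is not constant on $W$,
and every limit equivalent to $\tau$ agrees with $\tau$ on $W$.

For distinct $x,y\in W$, draw an arc from $x$ to $y$ if
$c(x,y)\neq\tau(x)$. Fix $v_0\in W$ and let $D_k$ be the set of
vertices at directed distance $k$ from $v_0$. Then
\begin{equation}\label{eq:levels}
c(x,y)=\tau(x)\qquad\text{whenever } x\in D_k,\ y\in D_l \text{ and } l\geq k+2.
\end{equation}

\noindent\textbf{Claim 1.} $W=\bigcup_{k\in\NN}D_k$.

\noindent\textbf{Proof of Claim 1.} Let $M:=V\setminus\bigcup_kD_k$.
A vertex $x\notin M$ sees every $y\in M$ in the color $\tau(x)$.
Indeed, either $y\in W$ and there is no arc from $x$ to $y$, or $y$
is the center of $\tau$. So $M$ is autonomous. It misses $v_0$, hence
has at most one element, and such an element is a center of $\tau$.
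$\blacksquare$

\medskip
\noindent\textbf{Claim 2.} For each $k$, no sequence of vertices of
$D_k$ converges to a limit equivalent to $\tau$.

\noindent\textbf{Proof of Claim 2.} We use induction on $k$. The set
$D_0$ is a singleton. Suppose that a sequence $(y_i)$ in $D_{k+1}$
converges to $\tau'\approx\tau$. Choose $x_i\in D_k$ with
\[
c(x_i,y_i)\neq\tau(x_i)=\tau'(x_i).
\]
Since $(y_i)$ converges to $\tau'$, a given vertex equals $x_i$ only
for a bounded set of indices $i$. Passing to a subsequence, we may
thus suppose that the $x_i$ are distinct and converge to some
$\tau''$. Proposition \ref{key} gives $\tau''\approx\tau'\approx\tau$,
against the induction hypothesis. $\blacksquare$

\medskip
Some sequence converges to $\tau$, so Claims 1 and 2 show that
infinitely many $D_k$ are nonempty. Call $y$ a \emph{child} of
$x\in D_k$ if $y\in D_{k+1}$ and there is an arc from $x$ to $y$. A
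\emph{line} is a sequence of vertices, each a child of the preceding
one. The \emph{height} $h(x)\in\NN\cup\{\infty\}$ is the supremum of
the numbers of arcs in the lines starting at $x$. We have just seen
that $h(v_0)=\infty$.

\medskip
\noindent\textbf{Claim 3.} A vertex of infinite height has a child of
infinite height.

\noindent\textbf{Proof of Claim 3.} Let $u\in D_k$ be a
counterexample. For each $n\geq1$ choose a line
$u,z_1^n,\ldots,z_n^n$. Then
\[
z_j^n\in D_{k+j}\qquad\text{and}\qquad n-j\leq h(z_j^n)<\infty.
\]
So, for fixed $j$, each vertex occurs finitely often in
$(z_j^n)_{n\geq j}$. By Lemma \ref{subsequence} and a diagonal
argument, there is an infinite $N\subseteq\NN$ such that for each
$j\geq1$ the vertices $z_j^n$, for large $n\in N$, are distinct and
converge to a limit $\tau_j$.

Let $x\in D_{k+j}$ have finite height. For large $n$, the vertex
$z_{j+1}^n$ has greater height than $x$, so it is not a child of $x$.
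Hence $\tau_{j+1}(x)=\tau(x)$. Applied to the vertices $z_j^n$, this
gives
\[
c(z_j^n,z_{j+1}^n)\neq\tau(z_j^n)=\tau_{j+1}(z_j^n)\qquad (n>j).
\]
By Proposition \ref{key}, $\tau_j\approx\tau_{j+1}$. So all the
$\tau_j$ are equivalent. Moreover, by \eqref{eq:levels},
\begin{equation}\label{eq:approach}
\text{for each } x\in W,\quad \tau_j(x)=\tau(x)\ \text{ for all large } j.
\end{equation}
As $\tau$ is not constant on $W$, some $\tau_j$ is not constant, and
therefore none is.

Each $z_1^n$ is a child of $u$, so $\tau_1(u)\neq\tau(u)$. On the
other hand $\tau_2(u)=\tau(u)$ by \eqref{eq:levels}. Thus $\tau_1$
and $\tau_2$ are equivalent, are not constant, and differ at $u$. So
$u$ is their center, and hence the center of every $\tau_j$. By
\eqref{eq:approach},
\[
\tau(x)=c(x,u)\qquad\text{for all } x\in W\setminus\{u\}.
\]
If $W=V$, this says that $\tau$ has a center, contrary to the
definition of $W$. If $W=V\setminus\{p\}$, it says that the
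two-element set $\{u,p\}$ is autonomous, contrary to the primality of
$R$. $\blacksquare$

\medskip
By Claim 3 there is an infinite line $v_0,v_1,\ldots$. Set
$a_n:=\tau(v_n)$ and $b_n:=c(v_n,v_{n+1})$. Then $a_n\neq b_n$, and
by \eqref{eq:levels} the line induces the backward structure of the
word $(a_n,b_n)_{n\in\NN}$. \fin

This completes the proof of Theorem \ref{general}.

\section{Minimal prime graphs, posets and tournaments}\label{sec:minimal}

\subsection{Embeddings between basic structures}

In this subsection basic structures have a fixed regular length
$\kappa$.

\begin{lemma}\label{basicminimal}
Let $T$ be a basic structure with kernel $K$, and let $Z$ be a prime
subset of $T$ which meets at least three columns.
\begin{enumerate}[(a)]
\item $K\subseteq Z$.
\item If $Z$ contains two vertices of one row, with indices $i<j$,
then it contains a vertex of the other row with index in $[i,j]$. In
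the diagonal case it contains a whole column with index in $[i,j]$.
\item If $|Z|=\kappa$, then $Z$ embeds $T$. In particular $T^\circ$
is minimal prime.
\end{enumerate}
\end{lemma}

\pre (a) Suppose that $K\neq\emptyset$ and $u\notin Z$. If the ladder
is inward, remove from $Z$ the first column it meets. If it is not,
keep only the vertices of $Z$ in the first two columns it meets,
together with $p$ if $p\in Z$. By (N1) and (N2), we obtain a proper
autonomous subset of $Z$ with at least two elements. So $u\in Z$. In
case (C) we also have $p\in Z$, for otherwise $Z\setminus\{u\}$ is
autonomous in $Z$.

(b) Let $A$ be the set of vertices of $Z$ in the given row with index
in $[i,j]$. The first two elements of $A$ form an autonomous subset
of $A$, so $A$ is not prime and $A\neq Z$. Hence some vertex of $Z$
separates $A$. By \eqref{eq:ladder}, it lies in the other row and its
index is in $[i,j]$. In the diagonal case it shares its column with
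an element of $A$.

(c) By (b), $Z$ meets both rows in unbounded sets. In the diagonal
case it contains $\kappa$ whole columns. In the triangular case we
choose vertices of $Z$ alternately in the two rows, with increasing
indices. We take the $x$ of each new column before its $y$ if
$\eta=\gamma$, and after it if $\eta=\delta^*$. Together with $K$,
this gives a copy of $T$. \fin

The \emph{signature} of a basic structure consists of
$(\alpha,\beta,\gamma,\delta)$, the color $\eta$ if the ladder is
diagonal, the type of $u$ in cases (B) and (C), and the color
$c(u,p)$ in case (C).

\begin{lemma}\label{signature}
A basic structure $T'$ embeds a basic structure $T$ if and only if
they have the same signature, up to the exchange of rows.
\end{lemma}

\pre Sufficiency follows by re-pairing. For the converse, call
\emph{final type} of a vertex its type on all late columns. In each
of the cases (A), (B), (C), some vertex has a non-constant final
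type: a vertex of the ladder, $u$ and $p$ respectively.

Let $f$ embed $T$ into $T'$. Keeping $\kappa$ suitable columns of
$T$, we may suppose that $f$ maps each row into a row, and that the
images of the columns occur in increasing order. The two rows go into
different rows, since otherwise all final types in $T$ would be
constant. So we may suppose that $f(X)\subseteq X'$ and
$f(Y)\subseteq Y'$. Then the ladders have the same
$\alpha,\beta,\gamma,\delta$, they have the same $\eta$ in the
diagonal case, and $f$ preserves final types. This settles case (A).

In a nested ladder all final types are constant or inner. So if $T$
is in case (B), then $T'$ is too, and $f(u)=u'$.

Let $T$ be in case (C). Then $f(p)$ has the inner final type, $f(u)$
has final type $(\lambda,\lambda)$, and $c(f(u),f(p))\neq\lambda$. If
the ladders are inward, then by (N1) the first condition forces $T'$
to be in case (C) with $f(p)=p'$, and the other two force $f(u)=u'$.
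If they are not, then by (N2) the second condition forces $T'$ to be
in case (C) with $f(u)=u'$, and the third forces $f(p)=p'$. \fin

\begin{lemma}\label{fourteen}
Up to equimorphy there are exactly fourteen basic graphs and fourteen
basic tournaments of length $\kappa$. The graphs are represented by
the members of $\mathcal M(\kappa)$.
\end{lemma}

\pre In both cases there are two colors, say $0$ and $1$. Every
quadruple $(\alpha,\beta,\gamma,\delta)$ occurs, and it determines
$\eta$ in the diagonal case. Exchanging the rows turns it into
$(\beta,\alpha,\delta,\gamma)$. A ladder which is not nested gives
one signature. A nested ladder with $\alpha=\beta$ gives two
signatures in case (B), which correspond under the exchange of rows.
A nested ladder with $\alpha\neq\beta$ gives one signature in case
(B) and two in case (C), one for each $\lambda$. The table lists the
quadruples up to the exchange of rows. Its last column identifies the
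corresponding graphs.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l}
(\gamma,\delta) & (\alpha,\beta) & \text{cases} & \text{graphs}\\ \hline
(0,0) & (0,0),\ (1,0),\ (1,1) & \text{B, A, A} & G_3(\kappa),\ G_4(\kappa),\ \overline{G_0(\kappa)}\\
(1,1) & (1,1),\ (0,1),\ (0,0) & \text{B, A, A} & \overline{G_3(\kappa)},\ \overline{G_4(\kappa)},\ G_0(\kappa)\\
(1,0) & (0,0),\ (1,1) & \text{A, A} & G_1(\kappa),\ \overline{G_1(\kappa)}\\
(1,0) & (1,0) & \text{B, C, C} & G_c(\kappa),\ G_{ab}(\kappa),\ \overline{G_{ab}(\kappa)}\\
(1,0) & (0,1) & \text{B, C, C} & G_c(\kappa^*),\ G_{ab}(\kappa^*),\ \overline{G_{ab}(\kappa^*)}
\end{array}
\]
Now apply Lemma \ref{signature}. \fin

\subsection{Proofs of Theorems \ref{main}, \ref{minimalgraphs} and
\ref{minimalgeneral}, and of Corollary \ref{ages}}

Theorem \ref{main} follows from Theorem \ref{general} and Lemma
\ref{fourteen}.

\medskip
\noindent\textbf{Proof of Theorem \ref{minimalgeneral}.} Note that a
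prime structure equimorphic to a minimal prime structure is minimal
prime.

(c) Suppose that a word structure contains an infinite minimal prime
structure $H$. By Lemma \ref{words}(b), $H$ contains a tail $H'$.
This tail is prime, hence equimorphic to $H$, hence minimal prime. So
it has an embedding into one of its proper tails. By Lemma
\ref{words}(c), with $d\geq1$, its word is eventually periodic.

(a) If $T$ is basic, then $T^\circ$ is minimal prime by Lemma
\ref{basicminimal}. In a word structure with a periodic word, each
infinite prime subset contains a tail, and so a copy of the whole
structure. This proves that the condition is sufficient. Conversely,
let $R$ be countable and minimal prime. By Theorem \ref{general}, it
embeds some $T^\circ$ or some word structure. These are prime, so $R$
is equimorphic to the one it embeds. In the second case the word is
eventually periodic by (c), and $R$ is equimorphic to a tail whose
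word is periodic.

(b) By Lemma \ref{basicprime} applied to the kernel and the even
columns, a basic structure has an infinite prime subset with infinite
complement. By Lemma \ref{words}(b), no word structure embeds it. The
second assertion follows from Lemma \ref{words}(c), since two
periodic words which agree from some point on are equal. \fin

\noindent\textbf{Proof of Theorem \ref{minimalgraphs}.} Parts (a),
(b) and (c) follow from Theorem \ref{minimalgeneral} and Lemma
\ref{fourteen}. If $B(w)$ and $B(w')$ embed a common infinite prime
graph, then $w$ and $w'$ have a common shift, by Lemma \ref{words}.
So a given infinite prime graph occurs in $B(w)$ for at most
countably many $w$. This proves (d). \fin

\noindent\textbf{Proof of Corollary \ref{ages}.} The age has
infinitely many prime members by Ille's theorem. It remains to see
that a given member is embedded in all sufficiently large prime
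members. Equimorphic structures have the same age, so we may work in
a word structure with a periodic word or in a basic structure. In the
first case, a large prime subset contains a long interval by Lemma
\ref{words}(b), and so a copy of a given initial interval. In the
second, a large prime subset $Z$ contains the kernel, and there are
many disjoint intervals $[i,j]$ to which Lemma \ref{basicminimal}(b)
applies. Choosing vertices in these intervals as in the proof of
Lemma \ref{basicminimal}(c), we find in $Z$ a copy of the kernel
together with any prescribed finite number of columns. \fin

\subsection{Proof of Theorem \ref{posets}}

We use three known facts. Primality of a poset is equivalent to
primality of its comparability graph. A prime comparability graph has
just two transitive orientations, dual to each other (see
\cite{kelly} for both). Minimal primality of a poset is equivalent to
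that of its comparability graph \cite[Proposition 4]{pz}. The first
two assertions of the theorem follow by applying Theorems \ref{main}
and \ref{minimalgraphs} to the comparability graph, and restricting
the order to the subgraph obtained.

That word graphs are comparability graphs is proved in \cite{opz}. We
need the orientation explicitly. For $F(w)$, choose signs
$s_n\in\{1,-1\}$ with $s_n=(-1)^{w_n}s_{n-1}$. Orient an edge
$\{m,n\}$, $m<n$, towards $n$ if $s_n=1$ and towards $m$ otherwise.

To check transitivity, let $x\to y\to z$. Then $y$ is not the largest
of the three integers. Reversing all arcs if necessary, suppose that
$z$ is the largest, so that $s_z=1$. If $x\sim z$, then $x\to z$.
Otherwise $z$ separates $\{x,y\}$, and there are two possibilities.
Either $y=z-1$ and $w_z=1$, so that $s_y=-1$; or $x=z-1$ and $w_z=0$,
so that $s_x=1$. Both give $y\to x$, a contradiction.

For $B(w)$, choose signs with $s_m=(-1)^{w_m}s_{m+1}$, and orient
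$\{m,n\}$, $m<n$, towards $m$ exactly when $s_m=1$. The same argument
applies with the order of $\NN$ reversed.

Now let $w$ have least period $\ell$, with $t$ letters $1$ in a
period. The translation by $q\ell$ is an embedding of the word graph
into itself, and it multiplies all signs by $(-1)^{qt}$. By Lemma
\ref{words}(c), every embedding of the graph into itself agrees on a
tail with such a translation, and each tail contains an edge. So an
embedding which reverses the orientation exists if and only if $t$ is
odd. \fin

\subsection{Proof of Theorem \ref{uncountable}}

Let $\kappa$ be weakly compact. We show that every prime structure
$R$ of size $\kappa$ embeds a basic structure of length $\kappa$.
Suppose that it does not. If every pair were separated by fewer than
$\kappa$ vertices, the sets $L_n$ of Section \ref{sec:forward} would
have size less than $\kappa$. So would their union, as $\kappa$ is
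regular and uncountable, and this is impossible. Hence some pair is
separated by $\kappa$ vertices, and Lemma \ref{subsequence} gives a
sequence of length $\kappa$ converging to a non-constant limit
$\tau$.

Define $W$ and the sets $D_k$, $k\in\NN$, as in Section
\ref{sec:backward}. The proofs of Claims 1 and 2 are valid as written
for sequences of length $\kappa$. By Claim 1, some $D_k$ contains
$\kappa$ terms of our sequence. This contradicts Claim 2.

The assertions on graphs and tournaments now follow from Lemmas
\ref{basicprime}, \ref{basicminimal} and \ref{fourteen}. Passing to
comparability graphs, we see that every prime poset of size $\kappa$
embeds a member of $\mathcal P(\kappa)$. This gives the assertion on
posets.

Conversely, suppose that $\kappa$ is not weakly compact. Let $H$ be a
graph of size $\kappa$ with no clique and no independent set of size
$\kappa$. Replacing $H$ by $\overline H$ if necessary, we may suppose
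that it is connected. Let $G$ consist of two copies $H\times\{0\}$
and $H\times\{1\}$ of $H$, together with the edges
$e_x:=\{(x,0),(x,1)\}$. Then $G$ has no clique and no independent set
of size $\kappa$, so it embeds no member of $\mathcal M(\kappa)$.

It remains to check that $G$ is prime. Let $M$ be autonomous with
$|M|\geq2$. If $M$ contains $(x,i)$ and $(y,i)$ with $x\neq y$, it
contains $(x,1-i)$. Suppose that it contains $(x,0)$ and $(y,1)$ with
$x\neq y$. Some third vertex $z$ of $H$ is adjacent to $x$ or to $y$,
say to $x$. Then $(z,0)\in M$, and we are in the previous case. So
$M$ contains some $e_x$. If $z$ is a neighbor of $x$ in $H$, both
vertices of $e_z$ separate $e_x$. Since $H$ is connected, $M$ is the
whole vertex set. \fin

\section{Open questions}\label{sec:questions}

When $\kappa$ is uncountable and not weakly compact, Theorem
\ref{uncountable} shows that some prime graph of size $\kappa$ avoids
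$\mathcal M(\kappa)$. It does not describe the minimal prime graphs
of that size.

\begin{question}
Is it consistent that every minimal prime graph of size $\aleph_1$ is
equimorphic to a member of $\mathcal M(\omega_1)$?
\end{question}

Our arguments use in an essential way that the relations are binary.
The study of higher arities, with Fra\"{\i}ss\'e's intervals in place
of autonomous sets, was suggested in \cite{pz}. The first case is the
following.

\begin{question}
What are the countable minimal prime $3$-uniform hypergraphs?
\end{question}

\begin{thebibliography}{99}

\bibitem{bp} Y. Boudabbous and M. Pouzet, The morphology of infinite
tournaments; application to the growth of their profile,
\emph{European J. Combin.} 31 (2010), 461--481.

\bibitem{bhv} R. Brignall, S. Huczynska and V. Vatter, Decomposing
simple permutations, with enumerative consequences,
\emph{Combinatorica} 28 (2008), 385--400.

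\bibitem{ckos} M. Chudnovsky, R. Kim, S. Oum and P. Seymour,
Unavoidable induced subgraphs in large graphs with no homogeneous
sets, \emph{J. Combin. Theory Ser. B} 118 (2016), 1--12;
arXiv:1504.05322.

\bibitem{dm} B. Dushnik and E. W. Miller, Partially ordered sets,
\emph{Amer. J. Math.} 63 (1941), 600--610.

\bibitem{ille} P. Ille, Graphes ind\'ecomposables infinis, \emph{C.
R. Acad. Sci. Paris S\'er. I} 318 (1994), 499--503.

\bibitem{ille2} P. Ille, Prime 2-structures, \emph{Contrib. Discrete
Math.} 19 (2024), no. 1, 1--227.

\bibitem{jech} T. Jech, \emph{Set Theory}, third edition, Springer,
2003.

\bibitem{kelly} D. Kelly, Comparability graphs, in \emph{Graphs and
Order} (I. Rival, ed.), Reidel, 1985, 3--40.

\bibitem{kim} R. Kim, Unavoidable subtournaments in large tournaments
with no homogeneous sets, \emph{SIAM J. Discrete Math.} 31 (2017).

\bibitem{mt} M. Malliaris and C. Terry, On unavoidable induced
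subgraphs in large prime graphs, \emph{J. Graph Theory} 88 (2018),
255--270; arXiv:1511.02544.

\bibitem{opz} D. Oudrar, M. Pouzet and I. Zaguia, Minimal prime ages,
words and permutation graphs, \emph{Contrib. Discrete Math.} 21,
no. 1, 149--205; arXiv:2206.01557.

\bibitem{pz} M. Pouzet and I. Zaguia, On minimal prime graphs and
posets, \emph{Order} 26 (2009), 357--375; arXiv:0812.1276.

\bibitem{pz2} M. Pouzet and I. Zaguia, Graphs containing finite
induced paths of unbounded length, \emph{Discrete Math. Theor.
Comput. Sci.} 23:2 (2021), \#3; arXiv:2011.00352.

\end{thebibliography}

\end{document}
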